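# Differentially Private Synthetic Experiments on Which Every Randomization Test Is Exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic data let analysts study a confidential randomized experiment with their usual tools. When the synthesis satisfies differential privacy, those tools can mistake privacy noise for treatment effects. We show that, for Fisher's sharp null hypothesis, this problem can be removed at the synthesis stage. We construct differentially private synthesizers whose output, under the sharp null, is again a completely randomized experiment in which the sharp null holds. Every randomization test then keeps its nominal level, at any sample size and without adjustment. Treatment effects are preserved as well, on every dataset. For an ordered outcome with $k$ values and fixed privacy parameters, a nearly linear time algorithm reproduces all cumulative counts in both arms within $O(\log^{3/2}k)$. This is optimal even among synthesizers with no validity guarantee. For arbitrary records on $n$ units and any $d$ bounded summaries, a second construction has error $O(d^3\log^4 n)$. We derive finite-sample guarantees for $p$-values and power. We also prove that three standard synthesis strategies can be valid only with worst-case error of order $\sqrt n$ or more, and that under pure differential privacy validity forces worst-case error of order $n$.

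## 1 Introduction

The Fisher randomization test (FRT) owes much of its appeal to the freedom it gives the analyst. Under the sharp null hypothesis that treatment affects nobody, any statistic yields a test of guaranteed level (Fisher, 1935). One analyst can compare means, another ranks, and a third the residuals of a fitted model.

Confidentiality restricts this freedom. Differential privacy (DP) limits what a release can reveal about any participant (Dwork et al., 2006), and many two-sample tests have private versions (e.g., Couch et al., 2019; Awan and Vadhan, 2023; Kim and Schrab, 2025). Sun and Reiter (2025) develop private FRTs for a binary outcome, based on Bayesian denoising of noisy counts. They identify continuous outcomes, covariate adjustment and weak nulls as open directions. Procedures of this kind require an analysis tailored to the privacy mechanism, and each new access to the data consumes privacy budget.

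Synthetic data promise one release that anyone can analyze with standard software, but that analysis is generally invalid. Montoya Perez et al. (2024) applied common two-sample tests to the output of five DP synthesizers and often found greatly inflated Type I error rates. The one synthesizer that remained valid needed large samples and weak privacy to have reasonable power. Existing remedies change the analysis (Räisä et al., 2023; Asiaee and Aryan, 2026), rely on parametric asymptotics (Awan and Cai, 2025), or generate approximate samples from a much larger input (Raskhodnikova et al., 2021). The closest idea we know is to randomize each record and shuffle the results (Cheu et al., 2019). That approach keeps randomization tests valid, but we show that its worst-case error is as large as the sampling error.

We prove that exact validity for all randomization tests is compatible with error that is only polylogarithmic in the sample size. For an ordered outcome, we give a fast synthesizer whose error matches the lower bound for unrestricted private release (Theorem 3.4). For arbitrary records, including covariates and multiple endpoints, we show that any finite collection of summaries can be preserved with error polynomial in their number (Theorem 3.6). Thus a single release can serve both goals considered by Sun and Reiter (2025): recovering the confidential $p$-value and controlling Type I error.

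Several ingredients are borrowed. Tree-based private counting is due to Dwork et al. (2010) and Chan et al. (2011), and He et al. (2023) use top-down allocation for synthesis. Coupling through successive conditional splits goes back to Komlós et al. (1975). Resampling from a null model given a noisy statistic appears in Barber and Janson (2022). The sources for the general construction are credited in Section 3.3.

Section 2 gives background. Section 3 defines the validity requirement, shows the limits of direct approaches, and presents the two synthesizers. Section 4 studies inference from their output. Section 5 treats pure DP, and Section 6 discusses open problems. Proofs appear in the supplementary material that follows the references.

## 2 Background

### 2.1 Fisher Randomization Tests

Each of $n$ units has a record $y_i$ in a finite set $\mathcal Y$ and an assignment $z_i\in\{0,1\}$. A record may contain several outcomes and baseline covariates. The arm sizes $n_1,n_0\ge1$ are public. Let $\Omega$ be the set of assignments with $n_1$ ones, and let $\pi$ be the uniform distribution on $\Omega$.

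In a completely randomized experiment, $Z\sim\pi$. Under the sharp null, the observed vector $y$ is fixed and does not depend on $Z$. For a statistic $T$, the FRT $p$-value is
$$p_T(z,y)=\pi\{z':T(z',y)\ge T(z,y)\}.$$
It is exact in the usual sense: $\Pr(p_T\le\alpha)\le\alpha$ under the sharp null, for every $\alpha$ and $n$.

### 2.2 Differential Privacy

As in Sun and Reiter (2025), two datasets $D=(z,y)$ and $D'=(z,y')$ are neighbors when $y$ and $y'$ differ in one record.

**Definition 2.1.** A mechanism $\mathcal M$ is $(\epsilon,\delta)$-DP if $\Pr(\mathcal M(D)\in E)\le e^\epsilon\Pr(\mathcal M(D')\in E)+\delta$ for all neighbors and all events $E$. The case $\delta=0$ is called pure DP.

Post-processing preserves DP, and the parameters add under adaptive composition. Datasets that are two changes apart satisfy the same inequality with parameters $(2\epsilon,(1+e^\epsilon)\delta)$.

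We use two bounded noise distributions, for $\epsilon\le1$ and $0<\delta\le1/2$. First, truncated Laplace noise of magnitude at most $\epsilon^{-1}\log(1+\epsilon/\delta)$ makes one query of sensitivity one $(\epsilon,\delta)$-DP (Geng et al., 2020). Second, suppose $\log(1/\delta)\le r/(\log^2r\,\log^4\log r)$. Then there is i.i.d. noise of magnitude $O(\sqrt{r\log(1/\delta)}/\epsilon)$ that makes $r$ adaptive queries of sensitivity one $(\epsilon,\delta)$-DP (Dagan and Kur, 2022, Theorem 1.1). For integer-valued queries, either noise can be rounded to an integer.

## 3 Null-preserving Synthesis

A synthesizer is a randomized map from $(z,y)$ to a dataset $(\tilde z,\tilde y)\in\Omega\times\mathcal Y^n$.

**Definition 3.1.** A synthesizer is *null-preserving* if, for every fixed $y$ and $Z\sim\pi$, its output has $\tilde Z\sim\pi$ independently of $\tilde Y$.

Lemma 3.2 shows that this is precisely what unadjusted testing requires.

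**Lemma 3.2.** *A synthesizer is null-preserving if and only if $\Pr(p_T(\tilde Z,\tilde Y)\le\alpha)\le\alpha$ under the sharp null for every $y$, $T$ and $\alpha$.*

Discarding the assignments and drawing new ones is null-preserving, so the challenge is accuracy. Given queries $f_1,\dots,f_d:\mathcal Y\to[0,1]$, define
$$\mathrm{err}=\max_{g\in\{0,1\}}\max_{j\le d}\Big|\sum_{i:\tilde z_i=g}f_j(\tilde y_i)-\sum_{i:z_i=g}f_j(y_i)\Big|.$$
By an *ordered outcome* we mean $\mathcal Y=\{1,\dots,k\}$ with the threshold queries. In that case $\mathrm{err}=\max_{g,c}|\tilde F_g(c)-F_g(c)|$, where $F_g(c)$ counts the units in arm $g$ with outcome at most $c$. On this scale, sampling error is of order $\sqrt n$.

### 3.1 Direct Approaches

We consider three natural strategies.

- A *blind* synthesizer computes $\tilde y$ from $y$ without using $z$, and releases the rows $(z_i,\tilde y_i)$ in random order. It is always null-preserving.
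- A *partial* synthesizer keeps $\tilde z=z$ and replaces the records, as in Reiter (2003).
- An *arm-by-arm* synthesizer generates each arm from the multiset of that arm's records, independently of the other arm, and shuffles the combined rows.

Theorem 3.3 shows that validity reduces the last two strategies to the first, and that the first cannot be accurate.

**Theorem 3.3.** *Let $n_1=n_0=m$.*

*(a) A null-preserving partial synthesizer is blind once its rows are shuffled. A null-preserving arm-by-arm synthesizer has the same output law as passing all records independently through one fixed Markov kernel, so it is blind as well.*

*(b) Consider an ordered outcome with $k\ge2m$, and let $(1+e^\epsilon)\delta\le1/4$. If a blind $(\epsilon,\delta)$-DP synthesizer has $\mathrm{err}\le t$ with probability at least $0.9$ on every dataset, then*
$$t+1\ge\frac{\sqrt m}{8(8+e^{2\epsilon})}.$$

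Part (a) does not use privacy. Fitting a generative model to each arm invalidates some test unless the procedure amounts to perturbing records one at a time.

### 3.2 Synthesis of Ordered Outcomes via Denoising under the Null

Let $k=2^L$. Each dyadic interval $v$ of length at least two has a lower half $v^-$ and an upper half $v^+$. Let $a_g(v)$ count the units of arm $g$ with outcome in $v$, and put $m(v)=a_0(v)+a_1(v)$. Tildes denote synthetic counts.

Call a distribution $\kappa$ on the integers *admissible* if adding independent draws from it to $2L$ adaptive integer-valued queries of sensitivity one is $(\epsilon/2,\delta/3)$-DP.

The synthesizer, which we call NPS-Tree, sets $\tilde a_g=n_g$ for the whole range and works down the tree. At an interval $v$, it draws $\xi,\xi'\sim\kappa$ independently and takes three steps.

1. **Split the pooled count.** Let $\tilde m(v^-)$ be the projection of $\lfloor(\tilde m(v)+m(v^-)-m(v^+)+\xi)/2\rfloor$ onto $\{0,\dots,\tilde m(v)\}$. Let $\tilde m(v^+)=\tilde m(v)-\tilde m(v^-)$.

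2. **Edit the confidential table.** List the treatment labels of the confidential units in $v^-$ in random order, followed by those in $v^+$ in random order. For each arm with $a_g(v)>\tilde a_g(v)$, delete a uniformly random set of $a_g(v)-\tilde a_g(v)$ of its labels. Then, for each arm with $a_g(v)<\tilde a_g(v)$, insert the missing labels one at a time at uniformly random positions. Let $X$ count the ones among the first $\tilde m(v^-)$ entries.

3. **Denoise under the null.** Put $S=X+\xi'$. Let $h$ be the hypergeometric law of the number of ones in $\tilde m(v^-)$ draws without replacement from $\tilde a_1(v)$ ones and $\tilde a_0(v)$ zeros. Draw $\tilde a_1(v^-)=x$ with probability proportional to $h(x)\kappa(S-x)$. Obtain the other three cells by subtraction.

The algorithm releases $\tilde a_g(\{c\})$ copies of each row $(g,c)$, in random order. It needs $O(nL)$ random draws and arithmetic operations if empty synthetic intervals are skipped and insertions are batched.

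Step 3 is the denoising step of Sun and Reiter (2025), with the null randomization distribution as the prior. A posterior draw has the prior as its marginal law whenever the quantity being denoised does. The confidential count lacks this property, because its hypergeometric law has the confidential margins. Step 2 transfers it to the synthetic margins while keeping its sensitivity at one. It also does not amplify errors inherited from higher levels.

**Theorem 3.4.** *Let $\epsilon\le1$ and let $\kappa$ be admissible. Then NPS-Tree is $(\epsilon,\delta)$-DP and null-preserving. If $\kappa$ is supported on $\{-B,\dots,B\}$, then $\mathrm{err}\le3BL$ with probability one on every dataset.*

With truncated Laplace noise, the error is $O(L^2\log(1/\delta)/\epsilon)$. With the noise of Dagan and Kur, it is $O(L^{3/2}\sqrt{\log(1/\delta)}/\epsilon)$ once $L$ is large enough in terms of $\delta$.

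For fixed $\epsilon<1$ and sufficiently small fixed $\delta>0$, Bairaktari et al. (2026, Theorem 1) prove that every private release of the prefix sums of $N$ bits has worst-case expected maximum error $\Omega(\log^{3/2}N)$. Their bound holds even when all bits are available in advance. Exact validity therefore costs at most a constant factor.

**Corollary 3.5.** *Fix such $\epsilon$ and $\delta$, and let $k\to\infty$ with $n_1\ge k$. The smallest worst-case expected error is $\Theta(\log^{3/2}k)$, both among null-preserving $(\epsilon,\delta)$-DP synthesizers and among all $(\epsilon,\delta)$-DP synthesizers.*

### 3.3 Synthesis of Arbitrary Records

A tree is ineffective when records have many variables, since $d$ binary variables create $2^d$ cells. Theorem 3.6 avoids this exponential cost. Its bound does not depend on the size of the record space.

**Theorem 3.6.** *There is an absolute constant $C$ with the following property. For any arm sizes, any finite $\mathcal Y$, any queries $f_1,\dots,f_d:\mathcal Y\to[0,1]$, any $\epsilon\in(0,1]$ and any $\delta,\beta\in(0,1/2]$, there is a null-preserving $(\epsilon,\delta)$-DP synthesizer such that, on every dataset,*
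$$\Pr\left(\mathrm{err}\le\frac{C\,d^3\log^4(n/\delta)}{\epsilon\beta^2}\right)\ge1-\beta .$$

The queries could be the cells of low-order marginal tables, or the sufficient statistics of a regression on bounded covariates. They determine only where accuracy is promised. Validity holds for every statistic, including those unrelated to the queries. Some polynomial dependence on $d$ is unavoidable even without validity (Bun et al., 2014). The construction is not computationally efficient.

The synthesizer first selects pooled records that match noisy moments of all orders. After suitable smoothing, the null densities of the treated totals under the confidential and selected records agree up to a factor near one. Moment matching of this kind is known in total variation (e.g., Diakonikolas et al., 2016), but we need a pointwise multiplicative version. We obtain it with a kernel based on Ingham (1934).

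The synthesizer then denoises the treated totals under the null. This can be inaccurate when the treatment effect is large. In that case, we show that the synthesizer can instead choose an accurate dataset that is far less extreme under the null than the confidential one. The argument combines the partial coloring method of Beck (1981) with a midpoint argument in the spirit of Ollivier and Villani (2012). A final correction of small probability makes null preservation exact.

## 4 Inference Using the Synthetic Data

Lemma 3.2 settles Type I error. We now compare synthetic and confidential inferences when the treatment may have an effect. In Sections 4.1 and 4.2, $\tilde D$ is the output of NPS-Tree with bounded noise, and $t=3BL$.

### 4.1 Recovering Confidential Decisions

Call a $p$-value *monotone* if it ignores row order and does not increase when a treated outcome rises or a control outcome falls. Examples are the FRTs based on $\sum_iz_if(y_i)$ with $f$ nondecreasing. These include the one-sided test of a difference in means, and Fisher's exact test at every cut point.

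Suppose $t\le\min(n_0,n_1)$. Form $D^\uparrow$ from $D$ by raising the $t$ smallest treated outcomes to $k$ and lowering the $t$ largest control outcomes to $1$. Form $D^\downarrow$ in the same way with the roles of the arms exchanged.

**Theorem 4.1.** *With probability one, $p(D^\uparrow)\le p(\tilde D)\le p(D^\downarrow)$ for all monotone $p$-values simultaneously.*

Thus, at every level, the synthetic decision equals the confidential decision unless changing $2t$ outcomes could reverse the latter.

### 4.2 Power of Rank Tests

Suppose the arms are independent i.i.d. samples from strictly positive distributions $P_1$ and $P_0$. Put $\lambda(c)=\log\{P_1(c)/P_0(c)\}$ and $V=\sum_{c<k}|\lambda(c+1)-\lambda(c)|$. Let $W\in\Omega$ list the treatment labels in increasing order of outcome, with ties broken at random. Define $\tilde W$ likewise from $\tilde D$. By a rank test we mean any possibly randomized test based on this list.

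**Theorem 4.2.** *For every $w\in\Omega$,*
$$e^{-Vt}\le\frac{\Pr(\tilde W=w)}{\Pr(W=w)}\le e^{Vt}.$$
*Hence synthesis changes both the power and the Type II error rate of every rank test by a factor of at most $e^{Vt}$.*

No regularity of the test is required. For local alternatives with $V=O(n^{-1/2})$, all rank tests retain their limiting power whenever $t=o(\sqrt n)$.

### 4.3 Weak Nulls and Stratified Designs

Consider the FRT based on the studentized difference in means $T$ of a bounded score $f$. Suppose that $n_1/n$ has a limit in $(0,1)$ and that the within-arm variances stay bounded away from zero. Suppose also that the arm totals of $f$ and $f^2$ are released with error $o_P(\sqrt n)$, as Theorem 3.6 permits.

The synthetic statistic is then $(T+o_P(1))(1+o_P(1))$. Both reference distributions are asymptotically standard normal by the finite population central limit theorem, so the two $p$-values differ by $o_P(1)$. The synthetic test is therefore exact under the sharp null and inherits the asymptotic validity of the studentized FRT for the null of zero average effect (Wu and Ding, 2021).

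When randomization is within public strata, either synthesizer can be run separately in each stratum at no additional privacy cost. Stratified randomization tests are then exact for the sharp null in any union of strata, whatever the effects elsewhere.

## 5 Pure Differential Privacy

The accuracy guarantees above use $\delta>0$. Theorem 5.1 describes what changes when $\delta=0$.

**Theorem 5.1.** *(a) With $\kappa(j)\propto e^{-\epsilon|j|/(4L)}$, NPS-Tree is null-preserving and $(\epsilon,0)$-DP. Under the sharp null, $\Pr(\mathrm{err}>3BL)\le3k\,e^{-\epsilon B/(4L)}$ for every integer $B\ge0$.*

*(b) For every $\epsilon>0$ there is $c>0$ such that the following holds for a binary outcome and all large $n_1=n_0=m$. Every null-preserving $(\epsilon,0)$-DP synthesizer has, on some dataset, $\mathrm{err}>cm$ with probability at least $1-e^{-cm}$.*

Part (a) gives error $O_P(L^3/\epsilon)$ under the null, and hence under contiguous alternatives. Part (b) shows that very large effects must be attenuated. The reason is that pure DP caps the evidence that an exactly valid $p$-value can report. Without the validity requirement, binary outcomes can be released under pure DP with error $O_P(1/\epsilon)$.

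## 6 Discussion

For the sharp null, false discoveries are not an inherent cost of private synthetic data. A curator can make every randomization test exact without knowing which tests will be run, while distorting the summaries of interest by far less than their sampling error in large samples.

Several questions remain. We do not know the optimal power of $d$ in Theorem 3.6, or which query families admit an efficient construction. Exactness covers the sharp null for the whole record, overall or within strata. It does not extend automatically to confidence intervals, or to a null for one endpoint when treatment affects another. Finally, we have not optimized constants or evaluated the methods numerically, and the bounds may be uninformative in small trials.

## References

Asiaee, A. and Aryan, K. (2026). Workload-preserving differentially private synthetic data for causal inference via maximum-entropy calibration. arXiv:2607.08122.

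Awan, J. and Cai, Z. (2025). One step to efficient synthetic data. *Statistica Sinica*, 35.

Awan, J. and Vadhan, S. (2023). Canonical noise distributions and private hypothesis tests. *Annals of Statistics*, 51.

Bairaktari, K., Dahl, M. E. and Larsen, K. G. (2026). The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876.

Barber, R. F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. *Annals of Statistics*, 50.

Beck, J. (1981). Roth's estimate of the discrepancy of integer sequences is nearly sharp. *Combinatorica*, 1.

Bun, M., Ullman, J. and Vadhan, S. (2014). Fingerprinting codes and the price of approximate differential privacy. *STOC*.

Chan, T.-H. H., Shi, E. and Song, D. (2011). Private and continual release of statistics. *ACM Transactions on Information and System Security*, 14.

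Cheu, A., Smith, A., Ullman, J., Zeber, D. and Zhilyaev, M. (2019). Distributed differential privacy via shuffling. *EUROCRYPT*.

Couch, S., Kazan, Z., Shi, K., Bray, A. and Groce, A. (2019). Differentially private nonparametric hypothesis testing. *CCS*.

Dagan, Y. and Kur, G. (2022). A bounded-noise mechanism for differential privacy. *COLT*. arXiv:2012.03817.

Diakonikolas, I., Kane, D. M. and Stewart, A. (2016). The Fourier transform of Poisson multinomial distributions and its algorithmic applications. *STOC*.

Dwork, C., McSherry, F., Nissim, K. and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. *TCC*.

Dwork, C., Naor, M., Pitassi, T. and Rothblum, G. N. (2010). Differential privacy under continual observation. *STOC*.

Fisher, R. A. (1935). *The Design of Experiments*. Oliver and Boyd.

Geng, Q., Ding, W., Guo, R. and Kumar, S. (2020). Tight analysis of privacy and utility tradeoff in approximate differential privacy. *AISTATS*.

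He, Y., Vershynin, R. and Zhu, Y. (2023). Algorithmically effective differentially private synthetic data. *COLT*.

Ingham, A. E. (1934). A note on Fourier transforms. *Journal of the London Mathematical Society*, 9.

Kim, I. and Schrab, A. (2025). Differentially private permutation tests. *Journal of the American Statistical Association*. arXiv:2310.19043.

Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete*, 32.

Montoya Perez, I., Movahedi, P., Nieminen, V., Airola, A. and Pahikkala, T. (2024). Does differentially private synthetic data lead to synthetic discoveries? *Methods of Information in Medicine*. arXiv:2403.13612.

Ollivier, Y. and Villani, C. (2012). A curved Brunn–Minkowski inequality on the discrete hypercube. *SIAM Journal on Discrete Mathematics*, 26.

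Räisä, O., Jälkö, J., Kaski, S. and Honkela, A. (2023). Noise-aware statistical inference with differentially private synthetic data. *AISTATS*.

Raskhodnikova, S., Sivakumar, S., Smith, A. and Swanberg, M. (2021). Differentially private sampling from distributions. *NeurIPS*.

Reiter, J. P. (2003). Inference for partially synthetic, public use microdata sets. *Survey Methodology*, 29.

Sun, Q. and Reiter, J. P. (2025). Differentially private tests of Fisher's sharp null hypothesis for binary outcomes. arXiv:2511.20884.

Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. *Journal of the American Statistical Association*, 116.

# Supplementary Material

## S.1 Proof of Lemma 3.2

If the synthesizer is null-preserving, condition on $\tilde Y$ and apply the exactness of the FRT.

Conversely, fix $y$. For each $\tilde y$, let $T(\cdot,\tilde y)$ have its unique maximum at a most likely value of $\tilde Z$ given $\tilde Y=\tilde y$. Validity at $\alpha=1/|\Omega|$ gives $\mathbb E\max_z\Pr(\tilde Z=z\mid\tilde Y)\le1/|\Omega|$. This forces the conditional law to be uniform almost surely. ∎

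## S.2 Proof of Theorem 3.3

**Part (a).** If $\tilde Z=Z$, independence of $\tilde Z$ and $\tilde Y$ says that the law of $\tilde y$ given $(z,y)$ does not depend on $z$.

For an arm-by-arm synthesizer, let the records be i.i.d. from $P$, independently of $Z$. List the synthetic treated records and then the synthetic controls, each in random order. Null preservation makes this list exchangeable, and its two halves are independent. Each entry is therefore independent of any $m$ others, so each half is i.i.d. from a common law $Q_P$.

The probability $Q_P(c)$ is a polynomial in the free coordinates of $P$. Its $m$th power is the probability that all synthetic treated records equal $c$, which is a polynomial of degree at most $m$. Hence $Q_P$ is affine in $P$. That is, $Q_P=\sum_uP(u)R(u,\cdot)$, where $R(u,\cdot)$ is the value of $Q_P$ at the point mass on $u$.

Passing the records of an arm independently through $R$ gives the same output law as the synthesizer for every $P$. By completeness of the multinomial family, the two mechanisms coincide.

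**Part (b).** Permuting the input rows at random preserves blindness, privacy and accuracy. We may thus assume that the output law depends only on the multiset of records in each arm.

Take $y_i=i$ for $i\le2m$, and put $J=\lceil\sqrt m\rceil$. Split $\{1,\dots,m\}$ into $J$ intervals of length at most $J$, called lower blocks. Their translates by $m$ are the upper blocks. Assign values above $2m$ to the last block. Write $b(c)$ for the block of $c$, and let $s_i=\Pr(b(\tilde y_i)=b(i))$.

We first show that many records stay in their blocks. Give the lower blocks independent fair signs $\zeta_b$, and give each translate the opposite sign. Treat unit $i$ when $\zeta_{b(i)}=1$. Let $\tilde a_g(b)$ count the synthetic records of arm $g$ in block $b$, and define
$$\Gamma=\sum_i\zeta_{b(i)}\zeta_{b(\tilde y_i)}=\sum_b\zeta_b\{\tilde a_1(b)-\tilde a_0(b)\}.$$
We always have $\Gamma\ge-2m$, and $\Gamma\ge2m-8Jt$ when $\mathrm{err}\le t$. Hence $\mathbb E\Gamma\ge1.6m-8Jt$. By blindness, $\tilde y$ is independent of the signs, whose pairwise correlations are nonpositive. Thus $\mathbb E\Gamma\le\sum_is_i$, and
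$$\sum_{i>m}s_i\ge0.6m-8Jt.$$

Now let $D$ treat units $1,\dots,m$. For $i>m$, let $D_i$ treat units $2,\dots,m$ and $i$. Up to row order, these datasets differ in two records. For an upper block $b$, let $E_b$ be the event that at most $t+1$ synthetic treated outcomes exceed $m$ and at least one lies in $b$. Then $\sum_b\Pr_D(E_b)\le t+1$, whereas $\Pr_{D_i}(E_{b(i)})\ge s_i-0.1$. Applying privacy and summing over $i>m$ gives
$$0.5m-8Jt\le e^{2\epsilon}J(t+1)+m/4 .$$
The claim follows because $J\le2\sqrt m$. ∎

## S.3 Proofs of Theorem 3.4 and Corollary 3.5

We verify null preservation, privacy and accuracy in turn.

**Null preservation.** Fix $y$. The counts $\tilde m(v)$ depend only on $y$ and the variables $\xi$, so we may condition on all of them. Process the intervals level by level. The law of the output at an interval depends on the data only through its $2\times2$ table.

Given the confidential tables and the outputs at earlier intervals, the labels in $v$ are uniformly arranged subject to their total. The initial list in Step 2 is therefore a uniform arrangement of its symbols. Deleting a random occurrence of a symbol preserves this property, and so does inserting a symbol at a random position. In both cases, every possible result arises in equally many ways.

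Hence $X\sim h$, and the posterior draw $\tilde a_1(v^-)$ also has law $h$. These successive hypergeometric splits are exactly the law of the counts under a uniform assignment of the synthetic records. Shuffling the rows gives Definition 3.1.

**Privacy.** The algorithm is defined for an input of any size, with the initial synthetic counts held at $(n_0,n_1)$. Compare two inputs that differ by adding one unit to arm $g$. Only the $L$ split intervals containing its outcome are affected. At each of them, $m(v^-)-m(v^+)$ changes by one.

We claim that, for any given synthetic margins, the two versions of $X$ can be coupled to differ by at most one. Obtain the shorter initial list by removing the new unit from the longer one. Make identical deletions in arm $1-g$. Let $a_g(v)$ refer to the smaller input.

- If $a_g(v)\ge\tilde a_g(v)$, draw the retained units of arm $g$ for the larger input. Use the same set for the smaller input, replacing the new unit, if present, by a uniformly chosen unretained unit.
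- If $a_g(v)<\tilde a_g(v)$, the smaller input needs one extra insertion of $g$. The order of insertions does not affect the law of the result, so make this insertion first.

In either case, the two lists now differ by moving at most one symbol. Their prefix counts therefore differ by at most one. Making the remaining insertions at identical positions preserves this bound, which proves the claim.

Draw these couplings in advance for every affected interval and every possible set of synthetic margins. Conditional on them, the affected intervals issue $2L$ adaptive queries whose values differ by at most one between the inputs. All other steps are the same post-processing for both inputs. The output laws thus satisfy the $(\epsilon/2,\delta/3)$ inequality in both directions. Changing a record is a removal followed by an addition, and $1+e^{\epsilon/2}\le3$. This gives $(\epsilon,\delta)$-DP.

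**Accuracy.** Put $u(v)=\tilde m(v)-m(v)$, which is zero for the whole range. We show by induction that $|u(v)|\le B$. Before projection, the errors in the two halves are $\lfloor(u(v)+\xi)/2\rfloor$ and $\lceil(u(v)-\xi)/2\rceil$. Both lie in $[-B,B]$. If projection raises the count of one half to zero, its error lies between its unprojected error and $0$. The error of the other half then lies between $u(v)$ and its own unprojected error. This completes the induction.

Put $e_g=\tilde a_g(v)-a_g(v)$, and place a marker between the two halves of the initial list. After editing, the number of labels $g$ before the marker is $a_g(v^-)+\Delta_g$, where $\Delta_g$ lies between $0$ and $e_g$. Moving the marker to position $\tilde m(v^-)$ shows that $X-a_1(v^-)$ lies between $\Delta_1$ and $u(v^-)-\Delta_0$. The latter number lies between $u(v^-)$ and
$$u(v^-)-e_0=e_1-u(v^+).$$
Hence $X-a_1(v^-)$ is within $B$ of the segment joining $0$ and $e_1$.

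Step 3 moves $X$ by at most $2B$. The same reasoning applies to controls. So $\tilde a_g(v^-)-a_g(v^-)$ is within $3B$ of the segment joining $0$ and $e_g$.

Equivalently, the value of $\tilde F_g-F_g$ at the middle cut point of $v$ is within $3B$ of the segment joining its values at the two outer cut points. This difference vanishes at $0$ and $k$. Induction over the $L$ levels gives $\mathrm{err}\le3BL$. ∎

For Corollary 3.5, the upper bound follows by using the noise of Dagan and Kur. For the lower bound, take bits $x_1,\dots,x_{k-1}$. Give treated unit $i<k$ outcome $i$ if $x_i=1$, and give all other units outcome $k$. Then $F_1(1),\dots,F_1(k-1)$ are the prefix sums of $x$, and changing a bit changes one record. The bound of Bairaktari et al. applies. ∎

## S.4 Proof of Theorem 3.6

Put $q=d+1$, $f_0\equiv1$ and $f=(f_0,\dots,f_d)$. A *moment of order $j$* of $y$ is one of the $q^j$ sums $\sum_if_{l_1}(y_i)\cdots f_{l_j}(y_i)$. Let $\mu$ be the law of $n$ independent Bernoulli variables with mean $p=n_1/n$. For $z\in\{0,1\}^n$, define
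$$A(z,y)=\sum_iz_if(y_i),\qquad M_y(s,r)=\mu\{z:\|A(z,y)-s\|\le r\},$$
where $\|\cdot\|$ is the maximum norm on $\mathbb R^q$. Below, $C$ denotes absolute constants that may change from line to line.

### S.4.1 Three Auxiliary Lemmas

The first lemma provides a noise density with nearly exponential tails and controlled derivatives of every order.

**Lemma S.1.** *For each integer $J\ge2$, put $\psi(u)=J\log(1+|u|/J)$. There is a smooth density $\kappa$ on $\mathbb R$ with $C^{-1}e^{-\psi}\le\kappa\le Ce^{-\psi}$ and $|\kappa^{(r)}|\le(C_0\log J)^r\kappa$ for all $r\ge0$. Here $C_0\ge1$ is an absolute constant.*

*Proof.* Write $\operatorname{sinc}u=\frac12\int_{-1}^1e^{iux}dx$. This function and all its derivatives are bounded by $\min(1,2/|u|)$, using one integration by parts. Let $\chi(u)=\prod_{j=1}^J\operatorname{sinc}^2(6u/j)$ and $\tau=12\sum_{j\le J}1/j$. The Leibniz rule gives
$$|\chi^{(r)}(u)|\le\tau^rH(u)^2,\qquad H(u)=\prod_{j\le J}\min\Big(1,\frac j{3|u|}\Big).$$
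If $|u|\le J$, then $H(u)\le3^{-\lfloor|u|\rfloor}$. Otherwise $H(u)\le(J/(3|u|))^J$. In both cases $H\le e^{1-\psi}$. Also, $\chi\ge1/2$ on $[-0.1,0.1]$, since $\operatorname{sinc}^2u\ge1-u^2/3$.

We have $|\psi(u-x)-\psi(u)|\le\psi(x)$ and $2\le\int e^{-\psi}\le4$. It follows that
$$\chi*e^{-\psi}\ge C^{-1}e^{-\psi},\qquad|\chi^{(r)}*e^{-\psi}|\le4e^2\tau^re^{-\psi}.$$
Normalizing $\chi*e^{-\psi}$ gives $\kappa$. ∎

In particular,
$$C^{-1}e^{-|u|}\le\kappa(u)\le Ce^{-|u|/2}\qquad\text{for }|u|\le J.\tag{S.1}$$

The second lemma turns approximate agreement of moments into a multiplicative comparison.

**Lemma S.2.** *Let $b\ge1$, $0<\eta\le1$ and $\rho=\eta/(24bq^2)$. Suppose that, for every $j\ge1$, corresponding moments of order $j$ of $y$ and $y'$ differ by at most $2b(2q)^j$. If $\varphi>0$ is smooth and $|\partial^\gamma\varphi|\le\rho^{|\gamma|}\varphi$ for all multi-indices $\gamma$, then*
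$$\mathbb E_\mu\varphi(A(Z,y))\le e^\eta\,\mathbb E_\mu\varphi(A(Z,y')).$$

*Proof.* Give power series $F(\theta)=\sum_\gamma F_\gamma\theta^\gamma$ the submultiplicative norm $|F|_\rho=\sum_\gamma|F_\gamma|\rho^{|\gamma|}$. Write $\log(1-p+pe^u)=\sum_{j\ge1}c_ju^j$. This function is analytic and bounded by one on the complex disc $|u|\le1/3$, so $|c_j|\le3^j$.

Let $\Phi_y(\theta)=\mathbb E_\mu e^{\langle\theta,A(Z,y)\rangle}$. Then $\log\Phi_y=\sum_jc_j\sum_i\langle\theta,f(y_i)\rangle^j$. Hence $\Phi_y=e^h\Phi_{y'}$ for a power series $h$ with
$$|h|_\rho\le2b\sum_{j\ge1}(6q^2\rho)^j\le\eta .$$

The functional $\mathcal L(F)=\sum_\gamma F_\gamma\partial^\gamma\varphi(0)$ is bounded in this norm. The derivative bounds make the Taylor series of each $\partial^\gamma\varphi$ converge to it everywhere. Thus $\mathcal L(\theta^\gamma e^{\langle\theta,x\rangle})=\partial^\gamma\varphi(x)$. Applying $\mathcal L$ to $\Phi_y=e^h\Phi_{y'}$ gives
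$$\mathbb E_\mu\varphi(A(Z,y))=\sum_\gamma(e^h)_\gamma\,\mathbb E_\mu\partial^\gamma\varphi(A(Z,y'))\le|e^h|_\rho\,\mathbb E_\mu\varphi(A(Z,y')).$$
Finally, $|e^h|_\rho\le e^\eta$. ∎

The third lemma is an approximate log-concavity property.

**Lemma S.3.** *Put $w=4\log n+8\log(2n^q)$ and $\Lambda_0=4\log n\cdot\log(2n^q)$. For all $y$, $s$ and $r_0,r_1\ge0$,*
$$M_y\big(s,(r_0+r_1+w)/2\big)^2\ge e^{-\Lambda_0}M_y(s,r_0)M_y(s,r_1).$$

*Proof.* We first show that, for any $u_1,\dots,u_n\in[-1,1]^q$ and independent fair signs $\zeta_i$,
$$\Pr\Big(\Big\|\sum_i\zeta_iu_i\Big\|\le w\Big)\ge e^{-\Lambda_0}.\tag{S.2}$$
Consider any $m\ge8\log(2n^q)$ of the vectors. Partition $[-n,n]^q$ into $n^q$ cubes of side two. Two independent signed sums of these vectors fall in the same cube with probability at least $n^{-q}$. On that event, $\|\sum_{i\in U}\zeta_iu_i\|\le1$, where $U$ is the set on which the two signings differ.

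The set $U$ is uniform and independent of $\zeta$, and $\Pr(|U|<m/4)\le e^{-m/8}\le1/(2n^q)$. So some fixed $U$ with $|U|\ge m/4$ has a signed sum of norm at most one with probability at least $1/(2n^q)$. Remove such sets until fewer than $8\log(2n^q)$ vectors remain. At most $4\log n$ sets are removed, and their signed sums are independent. This proves (S.2).

Now draw $Z,Z'$ independently from $\mu$, and exchange their $i$th coordinates when $\zeta_i=-1$. The resulting vectors are again independent with law $\mu$. Their values of $A$ are
$$\tfrac12\{A(Z,y)+A(Z',y)\}\pm\tfrac12\sum_i\zeta_i(Z_i-Z_i')f(y_i).$$
Apply (S.2) conditionally on $(Z,Z')$, on the event that $A(Z,y)$ and $A(Z',y)$ are within $r_0$ and $r_1$ of $s$, respectively. ∎

### S.4.2 A Preliminary Mechanism

If the bound in the theorem is at least $n$, output fixed records with an assignment drawn from $\pi$. Otherwise $d$, $1/\epsilon$ and $1/\beta$ are at most $n$. Put $\ell=\log(n/\delta)$ and
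$$\eta=\frac\beta{10},\qquad\epsilon_0=\frac{\epsilon\eta}{10},\qquad\delta_0=\delta\eta,\qquad b=\frac{\log(1/\delta_0)}{\epsilon_0},\qquad\rho=\frac\eta{24bq^2}.$$
Take $\kappa$ from Lemma S.1 with $J=2n$. For large absolute constants $C_1$ and $C_2$, set
$$\sigma=\frac{C_0\log J}\rho,\qquad B=C_1\sigma\ell,\qquad\Lambda=C_2q\ell^2\ge\Lambda_0,\qquad r=B+w+64\sigma\Lambda.$$
Then $1\le\sigma\le Cd^2\ell^2/(\epsilon\beta^2)$. Taking the constant in the theorem large enough ensures $B\le n$.

Let $K_\sigma(u)=\prod_{j=0}^d\kappa(u_j/\sigma)$. Both $K_\sigma(s-\cdot)$ and $K_{4\sigma}(s-\cdot)$ satisfy the condition on $\varphi$ in Lemma S.2. To *resize* an assignment to $N$ ones means to flip a uniformly random set of its ones, or of its zeros, of the required size. Resizing maps any exchangeable law to the uniform law on assignments with $N$ ones.

The preliminary mechanism has four steps.

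1. For $1\le j\le\log_2n$, add truncated Laplace noise with privacy parameters $(2q)^{-j}(\epsilon_0,\delta_0)$ to each moment of order $j$. This noise is at most $b(2q)^j$ in magnitude. Let $\mathcal C\subseteq\mathcal Y^n$ contain all vectors whose moments are within these distances of the noisy values. Choose $\bar y\in\mathcal C$ by a fixed rule. For each $s$, let $\hat y(s)$ maximize $M_{y'}(s,B)$ over $y'\in\mathcal C$, with a fixed rule for ties.

2. Draw $N$ with probability $c_0^{-1}\binom nNp^N(1-p)^{n-N}\kappa((n_1-N)/\sigma)$, where $c_0$ is the normalizing constant. Resize $z$ to an assignment $z'$ with $N$ ones. Put $s_0=n_1$ and $s_j=A_j(z',y)+\sigma\xi_j$ for $1\le j\le d$, with independent $\xi_j\sim\kappa$. Abort if $\|s-A(z',y)\|>B$.

3. Write $\hat y=\hat y(s)$. Call $s$ a *tail* point if $M_{\hat y}(s,r)>e^\Lambda M_{\hat y}(s,B)$, and a *central* point otherwise.
   - At a tail point, put $\tilde y=\hat y$ and draw $z''$ from $\mu$ conditioned on $\|A(z'',\hat y)-s\|\le r$.
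   - At a central point, put $\tilde y=\bar y$ and draw $z''$ with probability proportional to $\mu(z'')K_\sigma(s-A(z'',\bar y))$.

4. Resize $z''$ to an assignment $\tilde z$ with $n_1$ ones, and output $(\tilde z,\tilde y)$.

The set $\mathcal C$ always contains $y$. Any two of its members satisfy the moment condition of Lemma S.2, which is automatic for $j>\log_2n$.

Since $n_1$ is a mode of the binomial distribution, $c_0\ge1/(Cn)$. The probability of aborting does not depend on the data. By Lemma S.1, it is at most $C(n+d)e^{-B/(2\sigma)}$, which is at most $\delta_0$ for large $C_1$. If the mechanism does not abort, then $s$ lies in $\mathcal S=\{n_1\}\times[-n,2n]^d$.

Write $G_{z,y}$ for the resulting sub-probability distribution of outputs, and $\bar G_y$ for its average over $z\sim\pi$.

### S.4.3 Accuracy

Suppose the mechanism does not abort, and put $U=\|A(z'',\tilde y)-s\|$. At a tail point, $U\le r$.

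At a central point, $M_{\hat y}(s,B)\ge M_y(s,B)>0$. Define the nondecreasing function
$$\Delta(u)=\log\frac{M_{\hat y}(s,B+w+u)}{M_{\hat y}(s,B)},\qquad u\ge0.$$
Lemma S.3 with $r_0=B$ and $r_1=B+w+2u$ gives $\Delta(2u)+\Lambda\le2(\Delta(u)+\Lambda)$. Centrality says that $\Delta(64\sigma\Lambda)\le\Lambda$. Iterating yields $\Delta(u)\le\Lambda+u/(16\sigma)$ for all $u\ge0$.

All kernel arguments below have magnitude at most $J$, so (S.1) gives
$$\mathbb E_\mu K_{4\sigma}(s-A(Z,\hat y))\le C^q\int_0^\infty\frac{e^{-u/(8\sigma)}}{8\sigma}M_{\hat y}(s,u)\,du\le2C^qe^\Lambda M_{\hat y}(s,B),$$
$$\mathbb E_\mu K_\sigma(s-A(Z,\hat y))\ge C^{-q}e^{-qB/\sigma}M_{\hat y}(s,B).$$
It also gives $e^{\|u\|/(4\sigma)}K_\sigma(u)\le C^qK_{4\sigma}(u)$. Using Lemma S.2 to replace $\bar y$ by $\hat y$ in the numerator and denominator, we obtain
$$\mathbb E\big(e^{U/(4\sigma)}\mid s,\mathcal C\big)\le C^q\,\frac{\mathbb E_\mu K_{4\sigma}(s-A(Z,\bar y))}{\mathbb E_\mu K_\sigma(s-A(Z,\bar y))}\le\exp(Cq+qB/\sigma+\Lambda).$$
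By Markov's inequality, $U\le C\sigma q\ell^2$ with conditional probability at least $1-\eta$. The same bound holds at tail points.

The first resizing changes $A$ by at most $B$. The second changes it by at most $U$, because coordinate zero of $A$ counts the treated units. The treated totals therefore have error at most $2B+2U$. The pooled totals have error at most $4qb$, since $y,\tilde y\in\mathcal C$. Consequently,
$$G_{z,y}\{\mathrm{err}\le Cd^3\ell^4/(\epsilon\beta^2)\}\ge1-2\eta.\tag{S.3}$$

### S.4.4 Domination under the Null

Fix $y$, let $z\sim\pi$, and condition on Step 1, which does not use $z$. Writing $|z'|$ for the number of ones, $z'$ has the exchangeable law $\pi'(z')=\mu(z')\kappa((n_1-|z'|)/\sigma)/c_0$. On the event of no abort, the density of $s$ on $\mathcal S$ is at most
$$\frac1{c_0\sigma^d}\min\big\{\mathbb E_\mu K_\sigma(s-A(Z,y)),\ C^qM_y(s,B)\big\}.$$

For central points, use the first term and Lemma S.2. The total mass that they give to $(z'',\bar y)$ is at most
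$$\frac{e^\eta}{c_0\sigma^d}\int_{\mathcal S}\mu(z'')K_\sigma(s-A(z'',\bar y))\,ds\le e^\eta\pi'(z'').$$

For tail points, use the second term and $M_y(s,B)\le M_{\hat y}(s,B)<e^{-\Lambda}M_{\hat y}(s,r)$. Their contribution to the law of $(z'',\tilde y)$ is at most
$$c_0^{-1}C^q(3n)^de^{-\Lambda}\;\mu\otimes\mathrm{Law}(\hat y(s^*)),$$
where $s^*$ is uniform on $\mathcal S$. The coefficient is at most $\eta$ for large $C_2$.

Step 4 maps both $\pi'$ and $\mu$ to $\pi$. Averaging over Step 1 gives
$$\bar G_y\le\nu_y:=\pi\otimes\big\{e^\eta\,\mathrm{Law}(\bar y)+\eta\,\mathrm{Law}(\hat y(s^*))\big\}.\tag{S.4}$$
The measure $\nu_y$ has total mass $a=e^\eta+\eta\le1+3\eta$.

### S.4.5 Exact Null Preservation and Privacy

Put $R_y=(1+\eta)\nu_y-\bar G_y$. By (S.4), $R_y\ge\eta\nu_y\ge0$. The final synthesizer samples from
$$\mathcal M_{z,y}=\frac{G_{z,y}+R_y}{(1+\eta)a}.$$
This is a probability distribution because $G_{z,y}$ and $\bar G_y$ have equal mass. Its average over $z\sim\pi$ is $\nu_y/a$, so it is null-preserving. By (S.3), it meets the error bound with probability at least $1-6\eta\ge1-\beta$.

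It remains to check privacy. Let $y,y'$ be neighbors, and let $E$ be any set of outputs. Step 1 is $(\epsilon_0,\delta_0)$-DP by composition, and $\nu_y/a$ is a post-processing of it. Given $z'$, the vector $s$ is $(d\rho,0)$-DP, and $d\rho\le\epsilon_0$. Without the abort rule, the preliminary mechanism would therefore be $(2\epsilon_0,\delta_0)$-DP. The rule removes mass at most $\delta_0$, so
$$G_{z,y}(E)\le e^{2\epsilon_0}G_{z,y'}(E)+3\delta_0,\qquad\nu_y(E)\le e^{\epsilon_0}\nu_{y'}(E)+2\delta_0.$$

Exchange $y$ and $y'$ in the first inequality and average over $z$. This gives $\bar G_{y'}(E)-\bar G_y(E)\le2\epsilon_0\bar G_{y'}(E)+3\delta_0$. Together with (S.4),
$$R_y(E)-R_{y'}(E)\le6\epsilon_0\nu_{y'}(E)+7\delta_0\le\frac{6\epsilon_0}\eta R_{y'}(E)+7\delta_0.$$
Since $6\epsilon_0/\eta\le\epsilon$ and $10\delta_0\le\delta$, we conclude that $\mathcal M_{z,y}(E)\le e^\epsilon\mathcal M_{z,y'}(E)+\delta$. ∎

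## S.5 Proofs of Theorems 4.1 and 4.2

**Theorem 4.1.** For $c<k$, the cumulative counts of $D^\uparrow$ satisfy
$$F_1^\uparrow(c)=\max\{F_1(c)-t,0\}\le\tilde F_1(c),\qquad F_0^\uparrow(c)=\min\{F_0(c)+t,n_0\}\ge\tilde F_0(c).$$
After sorting within arms, $D^\uparrow$ is thus obtained from $\tilde D$ by raising treated outcomes and lowering control outcomes. Monotonicity gives the first inequality. The second is symmetric. ∎

**Theorem 4.2.** Condition on the sorted pooled outcomes $y_1\le\dots\le y_n$. Then $\Pr(W=w\mid y)$ is proportional to $\exp\{\sum_iw_i\lambda(y_i)\}$. NPS-Tree ignores the order of its input rows. Let $K(w,\tilde w)$ be the probability that $\tilde W=\tilde w$ when the input is $(w,y)$. Null preservation implies that $K$ is doubly stochastic.

Suppose $K(w,\tilde w)>0$, and take a synthetic dataset that produces $\tilde w$. Put $F=F_0+F_1$. The first $F(c)$ entries of $w$ contain $F_1(c)$ ones. The first $\tilde F_0(c)+\tilde F_1(c)$ entries of $\tilde w$ contain $\tilde F_1(c)$ ones. So the number of ones among the first $F(c)$ entries of $\tilde w$ lies between $\tilde F_1(c)$ and $F(c)-\tilde F_0(c)$. Both numbers are within $t$ of $F_1(c)$.

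Summation by parts now gives $|\sum_i(w_i-\tilde w_i)\lambda(y_i)|\le Vt$. Since $\sum_wK(w,\tilde w)=1$, the probability
$$\Pr(\tilde W=\tilde w\mid y)=\sum_w\Pr(W=w\mid y)K(w,\tilde w)$$
is within a factor $e^{Vt}$ of $\Pr(W=\tilde w\mid y)$. Averaging over $y$ finishes the proof. ∎

## S.6 Proof of Theorem 5.1

**Part (a).** The geometric noise is admissible with $\delta=0$, so Section S.3 gives privacy and null preservation. Under the sharp null, $(X,S)$ and $(\tilde a_1(v^-),S)$ have the same law at each interval. Hence each of $\xi$, $\xi'$ and $S-\tilde a_1(v^-)$ has law $\kappa$.

There are fewer than $3k$ such variables, and each exceeds $B$ in magnitude with probability at most $e^{-\epsilon B/(4L)}$. When none does, the accuracy argument of Section S.3 applies unchanged.

**Part (b).** Code the outcomes as zeros and ones. Let $E$ be the event that $\tilde z$ and $\tilde y$ differ in at most $2cm$ coordinates. For $0<c<1$, a Hamming ball of this radius in $\{0,1\}^{2m}$ has at most $(e/c)^{2cm}$ points. Null preservation therefore gives, for every $y$,
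$$\sum_{z\in\Omega}\Pr(E\mid z,y)\le(e/c)^{2cm}.$$
Summing over $y\in\Omega$ shows that some $z\in\Omega$ satisfies $\sum_{y\in\Omega}\Pr(E\mid z,y)\le(e/c)^{2cm}$.

Put $j=\lfloor me^{-1-\epsilon}\rfloor$. There are $\binom mj^2\ge e^{2j(1+\epsilon)}$ vectors $y\in\Omega$ at distance $2j$ from $z$. For each of them, pure DP gives $\Pr(E\mid z,y)\ge e^{-2j\epsilon}\Pr(E\mid z,z)$. Hence
$$\Pr(E\mid z,z)\le(e/c)^{2cm}e^{-2j}.$$
Choose $c$ with $2c\log(e/c)+c\le e^{-1-\epsilon}$. The right side is then at most $e^{-cm}$ for large $m$. On the dataset $(z,z)$, the event $\mathrm{err}\le cm$ implies $E$, which proves the claim. ∎
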